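\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage{geometry}

\newcommand{\bk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\ext}{{\mathrm{ext}}}
\newcommand{\aff}{{\mathrm{aff}}}
\newcommand{\res}{{\mathrm{res}}}
\newcommand{\unip}{{\mathrm{u}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Perv}{\mathsf{Perv}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\LGr}{\mathsf{L}}
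\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Dbc}{D^{\mathrm{b}}_{\mathrm{c}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\simto}{\xrightarrow{\sim}}
\newcommand{\wttimes}{\mathbin{\widetilde{\times}}}
\newcommand{\wtbox}{\mathbin{\widetilde{\boxtimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{The geometric Steinberg formula via Clifford theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the geometric Steinberg formula of Achar and Riche for simple perverse sheaves on an affine Grassmannian, and of the full faithfulness theorem that accompanies it. The proof applies Wedderburn's theorem to the internal endomorphism algebra of a simple perverse sheaf. It treats all characteristics and all Whittaker conditions at once, and uses neither the geometric Casselman--Shalika formula nor good filtrations.
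\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Overview}

Achar and Riche~\cite{ar} proved that every simple Iwahori-equivariant perverse sheaf on an affine Grassmannian is the convolution of a ``restricted'' one with a simple object of the Satake category. Their theorem is the analogue of Steinberg's tensor product theorem predicted by the Finkelberg--Mirkovi\'c conjecture, and it is the basis of the geometric model for blocks of Frobenius kernels in~\cite{ar2}. The purpose of this note is to show that it follows from the geometric Satake equivalence by an elementary argument about finite-dimensional algebras.

\subsection{The geometric Steinberg formula}
\label{ss:setting}

Let $\F$ be an algebraically closed field of characteristic $p>0$, and let $G \supset B \supset T$ be a connected reductive group over $\F$, a Borel subgroup and a maximal torus. Write $\bX$ and $\bY$ for the character and cocharacter lattices of $T$, $\fR$ for the root system, $W$ for the Weyl group, and $w_\circ$ for its longest element. The roots of $B$ are declared negative, and $\bY_+$ is the set of dominant coweights. As in~\cite{ar}, we assume throughout that the scheme-theoretic center of $G$ is a torus, i.e.~that
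\begin{equation}
\label{eqn:center}
\text{$\bX/\Z\fR$ is torsion-free.}
\end{equation}
The coefficient field $\bk$ is a finite extension or an algebraic closure of $\F_l$ or of $\mathbb{Q}_l$, where $l$ is any prime other than $p$.

Let $\Gr=\cL G/\cL^+G$ be the affine Grassmannian, and let $I_\unip \subset \cL^+G$ be the preimage of the unipotent radical of $B$. The Satake category $\Perv_{\cL^+G}(\Gr,\bk)$ has simple objects $\IC^\mu$ ($\mu \in \bY_+$), and it acts on $\Perv_{I_\unip}(\Gr,\bk)$ on the right by convolution, denoted $\star$. The simple objects $\LGr_w$ of the latter category are labeled by a subset $W_\ext^S$ of $W_\ext=W \ltimes \bY$, which contains the set $W_\ext^\res$ of restricted elements (see~\S\ref{ss:restricted}). We write $t_\lambda$ for the image of $\lambda \in \bY$ in $W_\ext$.

\begin{thm}[Achar--Riche]
\label{thm:intro}
Let $y \in W_\ext^\res$. Then
\[
\LGr_y \star (-) : \Perv_{\cL^+G}(\Gr,\bk) \to \Perv_{I_\unip}(\Gr,\bk)
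\]
is a fully faithful functor, and it takes $\IC^\mu$ to $\LGr_{yt_{w_\circ(\mu)}}$ for every $\mu \in \bY_+$.
\end{thm}

The theorem has a Whittaker version for each set $A$ of affine simple reflections generating a finite group, and the statement above is the case $A=\varnothing$. We prove the general version; see Theorems~\ref{thm:ff} and~\ref{thm:formula}.

In characteristic $0$ the formula for $\LGr_y \star \IC^\mu$ goes back to~\cite[\S 2.1]{abbgm}, and one instance of the Whittaker version is part of the main result of~\cite{bgmrr}. The only earlier proof of the general case that we know is the one in~\cite{ar}, which builds on~\cite{abbgm}. It bounds the dimensions of the fibers of convolution maps, using a lemma from the proof of the geometric Casselman--Shalika formula in~\cite{fgv}. It converts these bounds into full faithfulness using highest weight theory and Mathieu's theorem on good filtrations~\cite{mathieu}. It then passes to $A \neq \varnothing$ by a separate study of averaging functors. None of these three steps is needed below.

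\subsection{The method}

Let $G^\vee_\bk$ be the Langlands dual group, with $\bk$ algebraically closed, and identify the Satake category with $\Rep(G^\vee_\bk)$. The functor
\[
V \mapsto \Hom(\LGr_y \star V, \LGr_y)
\]
is represented by a finite-dimensional algebra $R$ with an action of $G^\vee_\bk$, and full faithfulness amounts to the equality $R=\bk$. Because $\LGr_y$ is simple and $G^\vee_\bk$ is connected, $R$ is a matrix algebra. By~\eqref{eqn:center} it then has the form $E^* \otimes E$ for a representation $E$ of $G^\vee_\bk$, and so $\LGr_y$ has the form $M \star E$. A look at supports shows that, when $y$ is restricted, such a factorization forces $\dim E=1$.

\begin{rmk}
\begin{enumerate}
\item
The pattern of this argument is that of Clifford theory~\cite{clifford}, which has long been used in connection with Steinberg's theorem itself; see~\cite{cps,ballard}. In that setting the role of $R$ is played by the endomorphism algebra of a simple module over the Frobenius kernel. Internal endomorphism algebras are a standard tool for module categories~\cite{ostrik}. The closest precedent for our Proposition~\ref{prop:clifford} is the proof of~\cite[Theorem~3]{bo}, where Bezrukavnikov and Ostrik analyze such an algebra through its radical, its central idempotents and a projective representation, for semisimple module categories in characteristic $0$. Here the simplicity of one object takes the place of the semisimplicity of the category. What appears to be new is that this formal argument suffices to prove Theorem~\ref{thm:intro}.
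\item
Our deduction of the formula for simple objects from full faithfulness is the duality argument of~\cite[\S 4.3]{ar}, adjusted so that it applies to every $A$. Otherwise we take from~\cite{ar} only the setting. The two substantial results that we quote are the geometric Satake equivalence and the exactness of convolution, both of which are also used there.
\item
For $A=\varnothing$, the proof applies without change to $\F=\mathbb{C}$ and sheaves in the analytic topology.
\end{enumerate}
\end{rmk}

\subsection{Contents}

Section~\ref{sec:combinatorics} contains the one combinatorial lemma that we need. In Section~\ref{sec:perverse} we recall the relevant categories of sheaves and establish three simple properties of convolution. The algebraic argument and the proofs of the theorems are in Section~\ref{sec:steinberg}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Combinatorics of the affine Weyl group}
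\label{sec:combinatorics}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Alcoves and restricted elements}
\label{ss:restricted}

Let $\fR_+$ be the set of positive roots and $2\rho$ their sum. The group $W_\ext$ acts on $\bY \otimes \mathbb{R}$, with $t_\lambda$ acting as translation by $\lambda$. Fix a point $v_0$ of the fundamental alcove, so that $0<\langle \alpha,v_0 \rangle<1$ for all $\alpha \in \fR_+$, and put
\[
n_\alpha(w) = \lfloor \langle \alpha, w^{-1}(v_0) \rangle \rfloor \qquad (w \in W_\ext, \ \alpha \in \fR_+).
\]
The length of $w$ is the number of affine root hyperplanes that separate $v_0$ from $w^{-1}(v_0)$ (see~\cite{im}), that is,
\[
\ell(w) = \sum_{\alpha \in \fR_+} |n_\alpha(w)|.
\]
Let $W_\ext^S$ be the set of elements $w$ of minimal length in $wW$. As is well known, each of the following conditions is equivalent to $w \in W_\ext^S$:
\begin{itemize}
\item $n_\alpha(w) \geq 0$ for all $\alpha \in \fR_+$;
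\item $\ell(ww_\circ)=\ell(w)+\ell(w_\circ)$.
\end{itemize}
An element $w$ is \emph{restricted} if $n_\alpha(w)=0$ for all simple roots $\alpha$. The set of such elements is denoted $W_\ext^\res$.

\begin{lem}
\label{lem:comb}
Let $x \in W_\ext^S$ and $\mu \in \bY_+$, and put $x'=xt_{w_\circ(\mu)}$.
\begin{enumerate}
\item
\label{it:comb-length}
We have $x' \in W_\ext^S$ and $\ell(x')=\ell(x)+\langle 2\rho,\mu \rangle$.
\item
\label{it:comb-res}
If $x'$ is restricted, then $\mu$ is orthogonal to all roots.
\end{enumerate}
\end{lem}

\begin{proof}
For $\alpha \in \fR_+$ we have $n_\alpha(x')=n_\alpha(x)+\langle \alpha,-w_\circ(\mu) \rangle$, and both summands are nonnegative. This shows that $x' \in W_\ext^S$, and summing over $\alpha$ gives the length formula. If $x'$ is restricted, both summands vanish for each simple root $\alpha$, which gives~\eqref{it:comb-res}.
\end{proof}

\subsection{Coset representatives}

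Let $S_\aff$ be the set of reflections in the walls of the fundamental alcove. We fix a subset $A \subset S_\aff$ that generates a finite group, and call $w_A$ the longest element of that group. Put
\[
{}^A W_\ext^S = \{ w \in W_\ext \mid \ell(w_A w w_\circ)=\ell(w_A)+\ell(w)+\ell(w_\circ) \},
\qquad
{}^A W_\ext^\res = {}^A W_\ext^S \cap W_\ext^\res.
\]
If $w \in {}^A W_\ext^S$, subadditivity of the length forces $\ell(uw_\circ)=\ell(u)+\ell(w_\circ)$ for both $u=w$ and $u=w_Aw$. Thus
\begin{equation}
\label{eqn:both-minimal}
w \in {}^A W_\ext^S \quad \Longrightarrow \quad w \in W_\ext^S \ \text{ and } \ w_Aw \in W_\ext^S.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perverse sheaves on the affine Grassmannian}
\label{sec:perverse}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The first two subsections recall standard material, with the conventions of~\cite[\S 3]{ar}. Every complex on $\Gr$ is assumed to be supported on a closed subvariety of finite type.

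\subsection{Whittaker categories}

Let $z$ be the loop variable, and write $[g]$ for the image in $\Gr$ of $g \in \cL G$. For $w=vt_\lambda$ with $v \in W$, put $\dot w=\dot v z^\lambda$, where $\dot v$ is a lift of $v$ to the normalizer of $T$. For $w \in W_\ext^S$, the orbit $I_\unip \cdot [\dot w]$ is an affine space of dimension $\ell(w)$.

Put $I_\unip^A=\dot w_A I_\unip \dot w_A^{-1}$. The orbits of this group on $\Gr$ are the varieties
\[
\Gr^A_w=I_\unip^A \cdot [\dot w] \qquad (w \in W_\ext^S).
\]
They are pairwise distinct, irreducible and $T$-stable. Since $\Gr^A_w$ is a translate of the $I_\unip$-orbit of the point attached to $w_Aw$, we have
\begin{equation}
\label{eqn:dim}
\dim \Gr^A_w=\ell(w_Aw) \qquad \text{whenever $w_Aw \in W_\ext^S$.}
\end{equation}

The parahoric subgroup attached to $A$ has a reductive quotient $M_A$ with maximal torus $T$, and $I_\unip^A$ is the preimage of a maximal unipotent subgroup $U_A^+ \subset M_A$ normalized by $T$. Identify each of the simple root subgroups of $U_A^+$, which are indexed by $A$, with $\Ga$. The sum of the resulting coordinates is a homomorphism $\psi_A : I_\unip^A \to U_A^+ \to \Ga$. If $A \neq \varnothing$ we assume that $\bk$ contains a nontrivial $p$-th root of unity, and let $\cX_A$ be the pullback under $\psi_A$ of a nontrivial Artin--Schreier local system. If $A=\varnothing$, then $\cX_A$ is trivial. We write
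\[
\sP_A=\Perv_{(I_\unip^A,\cX_A)}(\Gr,\bk)
\]
for the category of $(I_\unip^A,\cX_A)$-equivariant perverse sheaves. It is a full subcategory of $\Perv(\Gr,\bk)$, closed under subquotients, and its objects have finite length.

The orbit $\Gr^A_w$ carries a nonzero equivariant local system exactly when $w \in {}^A W_\ext^S$. In that case there is a unique irreducible one, it has rank $1$, and its intersection cohomology complex is denoted $\LGr^A_w$. These are all the simple objects of $\sP_A$. In particular, a simple object of $\sP_A$ is determined by its support and has endomorphism algebra $\bk$.

\subsection{Convolution and the Satake category}

For $\mu \in \bY_+$, the orbit $\Gr^\mu=\cL^+G \cdot [z^\mu]$ is irreducible of dimension $\langle 2\rho,\mu \rangle$ and contains $[z^{w_\circ(\mu)}]$. Its intersection cohomology complex is $\IC^\mu$. Let
\[
m : \Gr \wttimes \Gr = \cL G \times^{\cL^+G} \Gr \to \Gr
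\]
be the action map, which is ind-proper. The convolution of $\cF \in \Dbc(\Gr,\bk)$ and $\cG \in \Db_{\cL^+G}(\Gr,\bk)$ is $\cF \star \cG=m_*(\cF \wtbox \cG)$. It is associative, commutes with Verdier duality, and commutes with translations of $\cF$ by elements of $\cL G$. We use the following two theorems.

\smallskip
\noindent\emph{Exactness of convolution} (\cite[Proposition~6]{gaitsgory}, \cite[Lemma~2.3]{bgmrr}). If $\cF$ and $\cG$ are perverse, so is $\cF \star \cG$. Hence $\star$ is a right action of $\Perv_{\cL^+G}(\Gr,\bk)$ on $\Perv(\Gr,\bk)$ and on $\sP_A$, exact in each variable.

\smallskip
\noindent\emph{The geometric Satake equivalence} (\cite{mv}). The monoidal category $\Perv_{\cL^+G}(\Gr,\bk)$ is equivalent to the category $\Rep(G^\vee_\bk)$ of finite-dimensional representations of the split connected reductive $\bk$-group with root datum dual to that of $G$. The object $\IC^\mu$ corresponds to the simple module of highest weight $\mu$.

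\smallskip
We identify these two categories. Since $\bX/\Z\fR$ is the fundamental group of $G^\vee_\bk$, assumption~\eqref{eqn:center} says that the derived subgroup of $G^\vee_\bk$ is simply connected.

\subsection{Three properties of convolution}

\begin{lem}
\label{lem:support}
Let $x \in {}^A W_\ext^S$ and $\mu \in \bY_+$, and put $x'=xt_{w_\circ(\mu)}$. The support of $\LGr^A_x \star \IC^\mu$ is $\overline{\Gr^A_{x'}}$. In particular this object is nonzero, and if it is isomorphic to $\LGr^A_w$ then $w=x'$.
\end{lem}

\begin{proof}
The complex $\LGr^A_x \wtbox \IC^\mu$ is supported on the irreducible projective variety $Y=\overline{\Gr^A_x} \wttimes \overline{\Gr^\mu}$, and its stalks are nonzero on the dense open subset $Y^\circ=\Gr^A_x \wttimes \Gr^\mu$. By~\eqref{eqn:both-minimal}, Lemma~\ref{lem:comb}\eqref{it:comb-length} applies to $x$ and to $w_Ax$. So $x'$ and $w_Ax'$ lie in $W_\ext^S$, and by~\eqref{eqn:dim} we have
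\[
\dim \Gr^A_{x'}=\ell(w_Ax')=\ell(w_Ax)+\langle 2\rho,\mu \rangle=\dim Y.
\]
Now $m(Y)$ is closed, irreducible and $I_\unip^A$-stable, and it contains $[\dot x z^{w_\circ(\mu)}] \in \Gr^A_{x'}$. It is therefore equal to $\overline{\Gr^A_{x'}}$, and has the same dimension as $Y$. So the fiber of $m|_Y$ over a general point of $m(Y)$ is a nonempty finite subset of $Y^\circ$. By proper base change, $\LGr^A_x \star \IC^\mu$ has a nonzero stalk at such a point.
\end{proof}

\begin{lem}
\label{lem:duality}
There is an anti-autoequivalence $\sD$ of $\sP_A$ that fixes the isomorphism class of each simple object and satisfies $\sD(\cF \star \IC^\mu) \cong \sD(\cF) \star \IC^\mu$ for all $\cF$ and $\mu$.
\end{lem}

\begin{proof}
Verdier duality $\mathbb{D}$ replaces $\psi_A$ by $-\psi_A$ in the equivariance condition. The simple roots of $M_A$ are linearly independent, so they all take the value $-1$ on some $t \in T(\F)$. Conjugation by $t$ preserves $I_\unip^A$ and also changes the sign of $\psi_A$. Hence $\sD=t^* \circ \mathbb{D}$ is an anti-autoequivalence of $\sP_A$. It preserves supports, so it fixes the simple objects. The last property holds because $\IC^\mu$ is Verdier self-dual.
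\end{proof}

\begin{lem}
\label{lem:representable}
For any $\cF \in \Perv(\Gr,\bk)$, the functor $\cG \mapsto \Hom(\cF \star \cG,\cF)$ on $\Perv_{\cL^+G}(\Gr,\bk)$ is representable.
\end{lem}

\begin{proof}
Let $X$ be the support of $\cF$, and let $p_1,p_2 : X \times X \to X$ be the projections. Consider the relative position map
\[
r : X \times X \to \cL^+G \backslash \Gr, \qquad ([g],x) \mapsto g^{-1}x.
\]
It gives a functor $r^* : \Db_{\cL^+G}(\Gr,\bk) \to \Dbc(X \times X,\bk)$, which has a right adjoint $r_*$. Indeed, let $\widetilde X$ be the preimage of $X$ in $\cL G$. The points $g^{-1}x$ with $(g,x) \in \widetilde X \times X$ lie in a closed finite union $Z$ of $\cL^+G$-orbits, on which some congruence subgroup $K$ acts trivially. Then $r$ comes from an $\cL^+G/K$-equivariant morphism of varieties $\widetilde X/K \times X \to Z$, and $r_*$ is the usual equivariant direct image.

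Identify $\Gr \wttimes \Gr$ with $\Gr \times \Gr$ by $(g,x) \mapsto ([g],gx)$. Then $m$ becomes the second projection, and $\cF \wtbox \cG$ becomes a complex supported on $X \times \Gr$ whose restriction to $X \times X$ is $p_1^*\cF \otimes r^*\cG$. By base change, $(\cF \star \cG)|_X \cong p_{2!}(p_1^*\cF \otimes r^*\cG)$. Adjunction now gives, naturally in $\cG \in \Db_{\cL^+G}(\Gr,\bk)$,
\[
\Hom(\cF \star \cG,\cF) \cong \Hom(\cG,\cC), \qquad \text{where } \cC=r_* R\mathcal{H}om(p_1^*\cF,p_2^!\cF).
\]
By exactness of convolution, the left-hand side vanishes if $\cG$ lies in perverse degrees $<0$. So $\cC$ lies in perverse degrees $\geq 0$, and ${}^{\mathrm{p}}\mathcal{H}^0(\cC)$ represents our functor.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The geometric Steinberg formula}
\label{sec:steinberg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Statement}

The following statements are Theorems~4.3 and~4.1 of~\cite{ar}, respectively. For $A=\varnothing$ they make up Theorem~\ref{thm:intro}.

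\begin{thm}
\label{thm:ff}
If $y \in {}^A W_\ext^\res$, then $\LGr^A_y \star (-) : \Perv_{\cL^+G}(\Gr,\bk) \to \sP_A$ is fully faithful.
\end{thm}

\begin{thm}
\label{thm:formula}
If $y \in {}^A W_\ext^\res$ and $\mu \in \bY_+$, then $\LGr^A_y \star \IC^\mu \cong \LGr^A_{yt_{w_\circ(\mu)}}$.
\end{thm}

\subsection{Preliminaries on module categories}

In this subsection $\bk$ is algebraically closed, and $H$ is a connected reductive $\bk$-group whose derived subgroup is simply connected. Let $\sM$ be a $\bk$-linear abelian category with a right action $\star$ of $\Rep(H)$ that is $\bk$-linear and exact in each variable. We suppress the associativity and unit constraints.

\begin{prop}
\label{prop:clifford}
Let $L \in \sM$ be a simple object with $\End(L)=\bk$, and suppose that the functor $V \mapsto \Hom(L \star V,L)$ is represented by an object $R \in \Rep(H)$. Then there exist $M \in \sM$ and $E \in \Rep(H)$ such that
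\[
L \cong M \star E \qquad \text{and} \qquad R \cong E^* \otimes E.
\]
If $\dim E=1$, then $L \star (-) : \Rep(H) \to \sM$ is fully faithful.
\end{prop}

\begin{proof}
Let $a : L \star R \to L$ be the universal morphism, so that we have bijections
\begin{equation}
\label{eqn:universal}
\Hom_H(V,R) \simto \Hom(L \star V,L), \qquad f \mapsto a \circ (\id \star f).
\end{equation}
Let $\mult : R \otimes R \to R$ and $u : \bk \to R$ correspond to $a \circ (a \star \id)$ and to $\id_L$. These maps make $R$ an associative unital algebra: both triple products correspond to $a \circ (a \star \id) \circ (a \star \id \star \id)$, and left and right multiplication by the unit both correspond to $a$. The group $H$ acts on $R$ by algebra automorphisms, and~\eqref{eqn:universal} for $V=\bk$ shows that $R^H=\bk \cdot 1$.

\smallskip
\textit{Step 1. $R$ is a matrix algebra.}
The Jacobson radical $J$ of $R$ is stable under $H(\bk)$, so it is a subrepresentation. Suppose that $J \neq 0$. The morphism $L \star J \to L$ corresponding to the inclusion $J \subset R$ is then nonzero, hence surjective. By exactness its iterates $L \star J^{\otimes n} \to L$ are all surjective. But they correspond to the product maps $J^{\otimes n} \to R$, which vanish for large $n$. This contradiction shows that $R$ is semisimple.

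The connected group $H$ permutes the finitely many central idempotents of $R$, so it fixes them. They therefore lie in $R^H=\bk \cdot 1$. By Wedderburn's theorem, $R \cong \End_\bk(N)$ for some vector space $N \neq 0$.

\smallskip
\textit{Step 2. The action of $H$ on $R$ comes from a representation on $N$.}
This is the usual lifting of projective representations. The action is a homomorphism $H \to \mathrm{PGL}(N)$. The group $\widetilde H=H \times_{\mathrm{PGL}(N)} \mathrm{GL}(N)$ is a central extension of $H$ by $\Gm$, so it is connected and reductive. The induced map of derived subgroups $\widetilde H_{\mathrm{der}} \to H_{\mathrm{der}}$ is a central isogeny, hence an isomorphism. So $\Gm$ is a closed subgroup of the torus $\widetilde H/\widetilde H_{\mathrm{der}}$, and its identity character extends to a character $\chi$ of $\widetilde H$. After twisting by $\chi^{-1}$, the action of $\widetilde H$ on $N$ factors through $H$, and it induces the given action on $R$.

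We now put $E=N^*$, so that $R=N \otimes E \cong E^* \otimes E$ in $\Rep(H)$.

\smallskip
\textit{Step 3. $L$ is of the form $M \star E$.}
Let $b : R \otimes N \to N$ be the action map, and define $M$ (which one may think of as $L \otimes_R N$) to be the cokernel of
\[
a \star \id-\id \star b : L \star R \star N \to L \star N.
\]
Under the identification $N \otimes E=R$ we have $b \otimes \id_E=\mult$. By exactness, $M \star E$ is thus the cokernel of
\[
d=a \star \id-\id \star \mult : L \star R \star R \to L \star R.
\]
The definitions of $\mult$ and $u$ give
\[
a \circ d=0, \qquad a \circ (\id \star u)=\id, \qquad (\id \star u) \circ a=\id+d \circ (\id \star \id \star u).
\]
Hence $a$ induces an isomorphism from this cokernel to $L$, with inverse induced by $\id \star u$.

\smallskip
\textit{Step 4. If $\dim E=1$, then $L \star (-)$ is fully faithful.}
In this case $u$ is an isomorphism, so~\eqref{eqn:universal} says that the map $\Hom_H(V,V') \to \Hom(L \star V,L \star V')$ is bijective for $V'=\bk$ and all $V$. For arbitrary $V'$, the action of $(V')^*$ is left adjoint to that of $V'$, both on $\Rep(H)$ and on $\sM$, and $L \star (-)$ respects these adjunctions. So the map for the pair $(V,V')$ is identified with the map for the pair $(V \otimes (V')^*,\bk)$, which is bijective.
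\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
Extension of scalars to an algebraic closure of $\bk$ commutes with convolution, with intermediate extension and with the formation of $\Hom$-spaces. We may therefore assume that $\bk$ is algebraically closed. By Lemma~\ref{lem:representable}, Proposition~\ref{prop:clifford} applies with $H=G^\vee_\bk$, $\sM=\sP_A$ and $L=\LGr^A_y$. It provides an isomorphism $\LGr^A_y \cong M \star E$, and we must show that $\dim E=1$.

Choose simple subobjects $\LGr^A_x \subset M$ and $\IC^\mu \subset E$. By exactness we have inclusions
\[
\LGr^A_x \star \IC^\mu \subset \LGr^A_x \star E \subset M \star E \cong \LGr^A_y.
\]
The first object is nonzero by Lemma~\ref{lem:support}, and the last is simple, so both inclusions are equalities. In particular $\LGr^A_x \star (E/\IC^\mu)=0$. Since the exact functor $\LGr^A_x \star (-)$ kills no simple object, it follows that $E=\IC^\mu$. Moreover $y=xt_{w_\circ(\mu)}$ by Lemma~\ref{lem:support}. As $y$ is restricted, Lemma~\ref{lem:comb}\eqref{it:comb-res} shows that $\mu$ is orthogonal to all roots of $G$. So $E$ is a character of $G^\vee_\bk$.
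\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Put $\cF=\LGr^A_y \star \IC^\mu$. By Theorem~\ref{thm:ff} we have $\End(\cF)=\bk$, and by Lemma~\ref{lem:duality} we have $\sD(\cF) \cong \cF$. Choose a simple quotient $\cF \twoheadrightarrow \LGr^A_w$. Applying $\sD$ yields an embedding $\LGr^A_w \hookrightarrow \cF$. The composition of the two maps is a nonzero endomorphism of $\cF$, hence an automorphism, so $\cF \cong \LGr^A_w$. By Lemma~\ref{lem:support}, $w=yt_{w_\circ(\mu)}$.
\end{proof}

\begin{rmk}
Neither Lemma~\ref{lem:representable} nor Proposition~\ref{prop:clifford} involves any equivariance. If $\bk$ is algebraically closed, it follows that \emph{every} simple perverse sheaf $L$ on $\Gr$ has the form $M \star \IC^\mu$, with $M$ simple and $M \star (-)$ fully faithful. Indeed, write $L \cong M \star E$ as in the proposition. A convolution $M' \star V$ of nonzero objects is nonzero, because $M' \star V \star V^*$ surjects onto $M'$. So $M$ and $E$ are simple. If $R'$ is the representing object attached to $M$, adjunction gives $R \cong E^* \otimes R' \otimes E$. Hence $\dim R'=1$, and the last assertion of the proposition applies to $M$.
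\end{rmk}

\end{document}
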